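\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}[q,q^{-1}]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\uqe}{\bar U_q^{\mathrm{ev}}}
\newcommand{\muqe}{\mathcal{U}_q^{\mathrm{ev}}}
\newcommand{\uz}{U_{\mathbb{Z},q}}
\newcommand{\uze}{U_{\mathbb{Z},q}^{\mathrm{ev}}}
\newcommand{\hU}[1]{(\uqe)\,\hat{}^{\;\hat\otimes #1}}
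\newcommand{\tU}[1]{(\uqe)\,\tilde{}^{\;\tilde\otimes #1}}
\newcommand{\cU}[1]{(\tilde{\mathcal U}_q^{\mathrm{ev}})^{\tilde\otimes #1}}
\newcommand{\tE}[1]{\tilde E^{(#1)}}
\newcommand{\tF}[1]{\tilde F^{(#1)}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{On the universal $sl_2$ invariant of bottom tangles with vanishing Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suzuki showed that the universal $sl_2$ invariant of a Brunnian bottom tangle lies in a small integral subalgebra, and conjectured that it lies in a still smaller one for every bottom tangle whose Milnor invariants vanish. For any algebraically-split $0$-framed bottom tangle, we use the Milnor invariants to bound the order of vanishing of each coefficient of the universal invariant at each root of unity. This proves the conjecture, and gives a necessary and sufficient condition for the invariant to lie in either subalgebra. As an application, the known divisibility of the reduced colored Jones polynomials of ribbon links extends to slice links.
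\end{abstract}

\section{Introduction}
The universal $sl_2$ invariant assigns to an $n$-component bottom tangle $T$ an element $J_T\in U_h(sl_2)^{\hat\otimes n}$, whose quantum traces are the colored Jones polynomials of the closure of $T$ \cite{H1,H2}. Topological conditions on $T$ force $J_T$ into integral subalgebras. Habiro \cite{H2} found such a subalgebra $\cU n$ for algebraically-split $0$-framed tangles. Suzuki found smaller ones: $\hU n$ for ribbon and boundary tangles \cite{S1,S2}, and $U_{Br}^{(n)}$ for Brunnian tangles \cite{S3}.

Her proofs use special diagrams of these tangles, but she conjectured that the vanishing of Milnor invariants alone implies $J_T\in\hU n$ \cite{S2,S3}. The closest result is due to Meilhan and Suzuki \cite{MS}. In analogy with the theorem of Habegger and Masbaum on the Kontsevich integral \cite{HM}, they related $J_T$ to the first nonvanishing Milnor invariants, and proved the $h$-adic estimate that the conjecture predicts at $q=1$. The conjecture is an integral statement, and involves all roots of unity.

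In this paper we bound the multiplicity of every cyclotomic polynomial in every coefficient of $J_T$, for an arbitrary algebraically-split $0$-framed $T$ (Theorem \ref{main}). We deduce the following (Theorem \ref{iff}).
\begin{itemize}
\item $J_T\in \hU n$ if and only if the longitudes of $T$ are trivial when evaluated in $sl_2$. In particular, Suzuki's conjecture holds.
\item $J_T\in U_{Br}^{(n)}$ if and only if every proper subtangle of $T$ satisfies that condition. This is the Brunnian theorem of \cite{S3} under the weakest possible hypothesis.
\end{itemize}
We also show that the converse of the conjecture fails, as does a companion conjecture in \cite{S3} (Examples \ref{ex1} and \ref{ex2}).

The proof differentiates $J_T$ by adding a parallel strand, colored by a module which reduces at a root of unity to a quantum Frobenius pull-back \cite{L}. To first order, this strand records the holonomy of a longitude in the flat connection that Kashaev and Reshetikhin \cite{KR} built from the center of the De Concini--Kac algebra \cite{DK}. Testing integrality by iterated coproducts is, at $q=1$, an idea of Drinfeld \cite{Dr}.

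Sections \ref{s2} and \ref{s3} set up the algebras and the invariants. Section \ref{s4} states the results for $J_T$, and Section \ref{s5} applies them to the colored Jones polynomial. The proofs are in Section \ref{s6}.

\section{Quantized enveloping algebra $U_h(sl_2)$}\label{s2}
Our conventions are those of \cite{H2,S3}. Put $\N=\{0,1,\dots\}$. Bold letters denote vectors in $\mathbb Z^n$, ordered componentwise, and $\one_i$ is the $i$th unit vector. We write $|\bs d|=\sum d_i$, and $\bs d_+$ for the componentwise positive part.

\subsection{The algebra $U_h$ and its $\Z$-subalgebras}
Let $q=v^2=\exp h$ and $K=v^H$. The $h$-adic algebra $U_h$ has generators $H,E,F$ of degrees $0,1,-1$, with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=(K-K^{-1})/(v-v^{-1})$. Put
\begin{gather*}
\{i\}_q=q^i-1,\qquad \{i\}_{q,p}=\prod_{k=0}^{p-1}\{i-k\}_q,\qquad \{p\}_q!=\{p\}_{q,p},\qquad \qb ip=\frac{\{i\}_{q,p}}{\{p\}_q!},
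\end{gather*}
where $i$ may also be $H+j$, with $q^H=K^2$. Put $e=(v-v^{-1})E$ and $f=(q-1)FK$, so that $Ke=qeK$ and $Kf=q^{-1}fK$. The divided powers are
\begin{equation}\label{div}
\tE k=e^k/\{k\}_q!,\qquad \tF k=q^{k(k-1)/2}f^k/\{k\}_q!.
\end{equation}
The element $H$ is primitive, the counit is denoted by $\varepsilon$, and we have
\begin{gather}
\Delta(\tilde X^{(k)})=\sum_j\tilde X^{(k-j)}K^j\otimes\tilde X^{(j)}\qquad(X=E,F),\label{cop}\\
e^k\tF l=\sum_{p}q^{-l(k-p)}\qb kp\tF{l-p}\{H-k-l+2p\}_{q,p}\,e^{k-p}.\label{comm}
\end{gather}
The $k$-dimensional irreducible module $V_k$ has a basis $w_0,\dots,w_{k-1}$, where $w_j$ has weight $k-1-2j$ and
\begin{equation}\label{mod}
\tF lw_j=q^{-lj}\qb{j+l}lw_{j+l},\qquad \tE lw_j=\qb{k-1-j+l}lw_{j-l}.
\end{equation}

The $\Z$-algebras $\bar U_q\subset\mathcal U_q\subset\uz$ are generated by $K^{\pm1}$ together with $\{e,f\}$, $\{e,\tF k\}$ and $\{\tE k,\tF k\}$, respectively. Using $K^{\pm2}$ in place of $K^{\pm1}$ gives $\uqe\subset\muqe\subset\uze$. The algebras $\uqe$ and $\muqe$ have bases $f^aK^{2j}e^b$ and $\tF aK^{2j}e^b$. The algebra $\uze$ is spanned by the elements $\tF aK^{2j}\qb Hp\tE b$, and contains every $\qb{H+j}p$.

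\subsection{Completions}
Let $\cF_p\subset(\muqe)^{\otimes n}$ be the two-sided ideal generated by the copies of $e^p$ in the $n$ factors. For a subalgebra $A\subset(\muqe)^{\otimes n}$, let $\{A\}\hat{}$ be the image of $\varprojlim A/(A\cap\cF_p)$ in $U_h^{\hat\otimes n}$. For $I\subset\{1,\dots,n\}$, put
\[
U_I=\big\{(Y_1\otimes\dots\otimes Y_n)\cap(\muqe)^{\otimes n}\big\}\hat{}\,,\qquad
Y_i=\begin{cases}\uqe&i\in I,\\ \uze&i\notin I.\end{cases}
\]
The algebras of Habiro and Suzuki are
\[
\cU n=U_\emptyset,\qquad U_{Br}^{(n)}=\bigcap_{|I|=n-1}U_I,\qquad \tU n=U_{\{1,\dots,n\}}.
\]

The adjoint action $\triangleright$ of $\uz$ preserves $\uqe$ \cite[Proposition 3.2]{S1}. Let $A_p$ be the two-sided ideal of $\uqe$ generated by $\uz\triangleright e^p$. Let $\mathcal A_p\subset(\uqe)^{\otimes n}$ be the sum of the ideals with $A_p$ in one factor. This is one of the cofinal filtrations of \cite{S1}, and Suzuki's refined completion $\hU n\subset\tU n$ is the image of $\varprojlim(\uqe)^{\otimes n}/\mathcal A_p$.

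\subsection{Coefficients}\label{coef}
For $\alpha=(\bs a,\bs p,\bs b)\in(\N^n)^3$, put
\[
X_\alpha=\bigotimes_{i=1}^n\tF{a_i}\qb{H-a_i-b_i}{p_i}\tE{b_i}.
\]
Modulo $h$ these elements form a basis. So every $x\in U_h^{\hat\otimes n}$ has a unique $h$-adically convergent expansion $x=\sum_\alpha c_\alpha(x)X_\alpha$.

To compute $c_\alpha$, define continuous functionals on $U_h$ by
\[
\chi_{a,\mu,b}\big(\tF{a'}\phi(H)\tE{b'}\big)=\delta_{aa'}\delta_{bb'}\,\phi(\mu),
\]
and let $\chi_{\bs a,\bs\mu,\bs b}$ denote their tensor products. Define $\Theta_{\bs a,\bs b}(g;x)$, linearly in a polynomial $g(\tau_1,\dots,\tau_n)$, by $\Theta_{\bs a,\bs b}(\tau^{\bs k};x)=\chi_{\bs a,\bs a+\bs b+\bs k,\bs b}(x)$. Newton interpolation gives
\begin{equation}\label{newton}
c_\alpha(x)=\Theta_{\bs a,\bs b}\Big(\prod_iN_{p_i}(\tau_i);x\Big),\qquad N_p(\tau)=\prod_{k=0}^{p-1}(\tau-q^k).
\end{equation}
By \eqref{cop}, the convolution product $\chi*\chi'=(\chi\otimes\chi')\Delta$ satisfies
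\begin{equation}\label{conv}
\chi_{a,\mu,b}*\chi_{a',\mu',b'}=v^{\mu(a'+b')}q^{-bb'}\chi_{a+a',\mu+\mu',b+b'}.
\end{equation}
Now $\chi_{0,1,0},\chi_{1,1,0},\chi_{0,1,1}$ are matrix entries of $V_2$, and $\chi_{0,0,0}=\varepsilon$. Hence, for $\mu\ge a+b$, the functional $\chi_{a,\mu,b}$ is a power of $v$ times a matrix entry of $V_2^{\otimes\mu}$. In particular, it kills the ideal generated by $e^{\mu+1}$.

Consequently each $\Theta_{\bs a,\bs b}(g;\cdot)$ kills $\cF_N$ for large $N$. Its value on $x\in\cU n$ is thus its value on any sufficiently good approximation of $x$ in $(\muqe)^{\otimes n}$. This shows that $c_\alpha(x)\in\Z$ for $x\in\cU n$.

\section{Universal $sl_2$ invariant of bottom tangles}\label{s3}
\subsection{Bottom tangles and the universal invariant}\label{beads}
A \emph{bottom tangle} $T=T_1\cup\dots\cup T_n$ consists of framed arcs in a cube. Their endpoints lie on a line in the bottom face, the two endpoints of each arc are adjacent, and each arc runs from its right endpoint to its left one. We write $T_I$ for the subtangle indexed by $I$. \emph{Throughout, $T$ is algebraically split and $0$-framed}, that is, its linking matrix is zero.

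With $D=q^{H\otimes H/4}$, the universal $R$-matrix and its inverse are
\begin{equation}\label{R}
R=D\sum_kq^{k(k-1)/2}\tF kK^{-k}\otimes e^k,\qquad R^{-1}=D^{-1}\sum_k(-1)^k\tF k\otimes K^{-k}e^k.
\end{equation}
By \eqref{div}, we may replace $\tF k\otimes e^k$ here by $q^{k(k-1)/2}f^k\otimes\tE k$.

Fix a blackboard-framed diagram of $T$ in which both strands point downward at every crossing. Cutting the strands at all crossings divides them into a set $\mathcal E$ of \emph{edges}. Given a tensor $\beta=\bigotimes_{\gamma\in\mathcal E}\beta_\gamma$ of elements of $U_h$, put the \emph{bead} $\beta_\gamma$ on the edge $\gamma$. Put $R^{\pm1}$ on each crossing of sign $\pm$, with the first leg on the underpass. Follow each component against its orientation and multiply its labels from left to right. This defines $J(\beta)\in U_h^{\hat\otimes n}$. The universal invariant is
\[
J_T=J(\beta_0),
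\]
where the beads of $\beta_0$ are the powers of $K$ contributed by the cups and caps \cite{H1,H2}. It has total degree $0$.

\subsection{Milnor invariants}\label{milnor}
We identify bottom tangles with string links as in \cite[Section 13]{H1}. Let $\Gamma$ be the fundamental group of the exterior of $T$, with standard meridians $x_j$ and longitudes $\lambda_i$. Each nilpotent quotient of $\Gamma$ is free nilpotent on the $x_j$ \cite{St}. The Milnor invariant $\mu(j_1\cdots j_ki)$, of length $k+1$, is the coefficient of $X_{j_1}\cdots X_{j_k}$ in $\lambda_i$ under $x_j\mapsto1+X_j$ \cite{M}. These are concordance invariants.

Under $x_j\mapsto\exp X_j$ we have instead $\lambda_i=\exp\sum_{\bs s}\Lambda_{i,\bs s}$, where $\Lambda_{i,\bs s}(X_1,\dots,X_n)$ is a rational Lie polynomial of multidegree $\bs s$. Put
\begin{align*}
\Sigma_T&=\{\bs s+\one_i\mid \Lambda_{i,\bs s}\text{ is not identically zero on }sl_2\},\\
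\nu_T(\bs d)&=\max\{r\ge0\mid \bs t_1+\dots+\bs t_r\le\bs d\text{ for some }\bs t_1,\dots,\bs t_r\in\Sigma_T\}.
\end{align*}
Repetitions among the $\bs t_k$ are allowed. We say that $T$ has \emph{$sl_2$-trivial longitudes} if $\Sigma_T=\emptyset$.

Comparing the two expansions, we see that for each $\bs t\in\Sigma_T$ there is a nonzero Milnor invariant in which each index $j$ occurs at most $t_j$ times. Hence $|\bs t|\ge3$, and a tangle with vanishing Milnor invariants has $sl_2$-trivial longitudes. Setting $X_j=0$ for $j\notin I$ shows that $\Sigma_{T_I}$ consists of the elements of $\Sigma_T$ supported in $I$.

\section{Results for the universal $sl_2$ invariant}\label{s4}
\subsection{Algebraically-split, ribbon, boundary and Brunnian tangles}
The known results are as follows. Recall that $T$ is \emph{Brunnian} if all its proper subtangles are trivial.

\begin{theorem}\label{old}
\begin{itemize}
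\item[\rm(1)] {\rm(Habiro \cite[Theorem 4.1]{H2})} We have $J_T\in\cU n$.
\item[\rm(2)] {\rm(Suzuki \cite{S1,S2})} If $T$ is ribbon or boundary, then $J_T\in\hU n$.
\item[\rm(3)] {\rm(Suzuki \cite[Theorem 4.7]{S3})} If $T$ is Brunnian and $n\ge3$, then $J_T\in U_{Br}^{(n)}$.
\end{itemize}
\end{theorem}
Our proofs use (1), but neither (2) nor (3).

\begin{conjecture}[{Suzuki \cite[Conjecture 4.8]{S3}}]\label{conj}
\begin{itemize}
\item[\rm(i)] If all Milnor invariants of $T$ vanish, then $J_T\in\hU n$.
\item[\rm(ii)] If $n\ge3$ and those of length $\le n-1$ vanish, then $J_T\in U_{Br}^{(n)}$.
\end{itemize}
\end{conjecture}
Part (i) is also \cite[Conjecture 1.5]{S2}, where the converse is left open. It contains \cite[Conjecture 1.3]{S1}, which concerns tangles concordant to boundary tangles.

\subsection{Result for arbitrary algebraically-split tangles}
Let $\ord_m$ denote the multiplicity of the $m$th cyclotomic polynomial $\Phi_m(q)$. Thus $\ord_m\{k\}_q!=\lfloor k/m\rfloor$. For $\alpha=(\bs a,\bs p,\bs b)$, let $\bs d_m(\alpha)$ be the vector with entries
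\[
\lfloor a_i/m\rfloor+\lfloor p_i/m\rfloor+\lfloor b_i/m\rfloor .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $T$ be an algebraically-split $0$-framed bottom tangle, and let $m\ge1$. For every $\alpha$, with $\bs d=\bs d_m(\alpha)$, we have
\begin{equation}\label{ineq}
\ord_mc_\alpha(J_T)\ \ge\ |\bs d|-\nu_T(\bs d).
\end{equation}
For each minimal element $\bs t$ of $\Sigma_T$, equality holds for some $\alpha$ with $\bs d_m(\alpha)=\bs t$.
\end{theorem}

\begin{theorem}\label{iff}
For $I\subset\{1,\dots,n\}$, we have $J_T\in U_I$ if and only if $T_I$ has $sl_2$-trivial longitudes. Moreover:
\begin{itemize}
\item[\rm(1)] $J_T\in\hU n$ if and only if $T$ has $sl_2$-trivial longitudes. In particular, Conjecture \ref{conj} {\rm(i)} is true.
\item[\rm(2)] $J_T\in U_{Br}^{(n)}$ if and only if every proper subtangle of $T$ has $sl_2$-trivial longitudes.
\end{itemize}
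\end{theorem}

Thus membership in each of these algebras is a concordance invariant, and Theorem \ref{old} (2), (3) are special cases. The passage from coefficients to subalgebras is the next proposition, proved in Section \ref{pcomp}. Its first part answers the question in \cite[Remark 4.6]{S3}.

\begin{proposition}\label{comp}
\begin{itemize}
\item[\rm(1)] We have $\hU n=\tU n$.
\item[\rm(2)] An element $x\in\cU n$ of total degree $0$ lies in $U_I$ if and only if $\prod_{i\in I}\{a_i\}_q!\{p_i\}_q!\{b_i\}_q!$ divides $c_\alpha(x)$ for all $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{iff} assuming Theorem \ref{main} and Proposition \ref{comp}]
By Proposition \ref{comp} (2), $J_T\in U_I$ means that $\ord_mc_\alpha(J_T)\ge\sum_{i\in I}d_i$ for all $m$ and $\alpha$, where $\bs d=\bs d_m(\alpha)$. If $\Sigma_{T_I}=\emptyset$, each element of $\Sigma_T$ has a positive entry outside $I$. Then $\nu_T(\bs d)\le\sum_{i\notin I}d_i$, and \eqref{ineq} gives the required bound. Otherwise $\Sigma_T$ has a minimal element $\bs t$ supported in $I$. Some coefficient with $\bs d=\bs t$ then has order $|\bs t|-1$, so the bound fails. Now (1) follows from Proposition \ref{comp} (1), and (2) from the definition of $U_{Br}^{(n)}$.
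\end{proof}

\begin{remark}
If the Milnor invariants of length $\le k$ vanish, then \eqref{ineq} gives
\[
\ord_mc_\alpha(J_T)\ge|\bs d|-\lfloor|\bs d|/(k+1)\rfloor .
\]
For $k=n-1$ this is a correct substitute for Conjecture \ref{conj} (ii). We do not determine when equality holds in \eqref{ineq} for vectors $\bs d$ other than the minimal elements of $\Sigma_T$.
\end{remark}

\begin{example}\label{ex1}
Conjecture \ref{conj} (ii) fails for every $n\ge3$. For $n=3$, add a trivial arc to a Whitehead tangle. Since $\mu(1122)\ne0$, the polynomial $\Lambda_{2,(2,1,0)}$ is a nonzero multiple of $[X_1,[X_1,X_2]]$.

For $n\ge4$, take the pure $3$-braid whose third strand winds around the other two along the commutator $[x_1,[x_1,\dots,[x_1,x_2]]]$ of weight $n-1$, and add $n-3$ trivial strands. Then $\Lambda_{3,(n-2,1,0,\dots,0)}=\pm\ad_{X_1}^{n-2}X_2$.

In both cases the Milnor invariants of length $\le n-1$ vanish, and the indicated polynomial is nonzero on $sl_2$ and comes from a proper subtangle. So $J_T\notin U_{Br}^{(n)}$ by Theorem \ref{iff}.
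\end{example}

\begin{example}\label{ex2}
The converse of Conjecture \ref{conj} (i) fails. We use that Milnor invariants detect noncommuting $2$-string links (cf.\ \cite{MY,DF}); here is a direct check. Put $y_k=\ad_{X_1}^kX_2$. For $k=2,4$, define a derivation by $\theta_k(X_2)=-\theta_k(X_1)=[X_2,y_k]$. As $k$ is even, $[X_2,y_k]$ lies in the image of $\ad_{X_1}$. By the realization theorem of \cite{HL}, a nonzero multiple of $\theta_k$ is therefore the leading term of the Artin representation of a $0$-framed string link $S_k$. The part of $[\theta_2,\theta_4](X_2)$ of degree $3$ in $X_2$ is
\[
\big[X_2,\,2[y_1,y_5]+5[y_2,y_4]\big]\ne0.
\]
So $S=S_2S_4\bar S_2\bar S_4$ has a nonzero Milnor invariant, where the bar denotes the concordance inverse.

The universal invariant of $2$-string links is multiplicative and commutes with $\Delta(U_h)$. Its values commute with each other, because every $V_k\otimes V_l$ is multiplicity free. Hence $S$ has the same invariant as the slice string link $S_2\bar S_2S_4\bar S_4$. The corresponding bottom tangles also have equal invariants, and this common value lies in $\hU2$ by Theorem \ref{iff}.
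\end{example}

\section{Application to the colored Jones polynomial}\label{s5}
\subsection{Earlier divisibility results}
Let $L$ be the closure of $T$, and put $\tr_q^V(x)=\tr^V(K^{-1}x)$. Habiro's colors and the associated reduced colored Jones polynomials are
\[
\tilde P'_l=\frac{v^l}{\{l\}_q!}\prod_{i=0}^{l-1}(V_2-v^{2i+1}-v^{-2i-1}),\qquad
J_{L;\bs l}=\Big(\bigotimes_i\tr_q^{\tilde P'_{l_i}}\Big)(J_T).
\]
Put $z_l=\{2l+1\}_{q,l+1}/\{1\}_q$ and $g_l=\prod_{m=1}^l\Phi_m^{\lfloor(l+1)/m\rfloor-1}$. The polynomial $g_l$ generates the ideal $I_l$ of \cite{S3}; see \cite{S4}. Let $l_j$ be the largest and $l_k$ the smallest entry of $\bs l$, with $j\neq k$.

Habiro \cite{H2} showed that $z_{l_j}$ divides $J_{L;\bs l}$. Suzuki showed that $z_{l_j}\prod_{i\ne j}g_{l_i}$ divides $J_{L;\bs l}$ if $L$ is ribbon or boundary \cite{S1,S2}. She also showed that $z_{l_j}\prod_{i\ne j,k}g_{l_i}$ divides $\{l_k\}_q!\,J_{L;\bs l}$ if $L$ is Brunnian and $n\ge3$ \cite{S3}.

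\subsection{Result for links with vanishing Milnor invariants}
\begin{theorem}\label{jones}
Let $L$ be an algebraically-split $0$-framed link. Suppose that all Milnor $\bar\mu$-invariants of the sublink $L_I$ vanish. Then, for each $j\in I$ and each $\bs l\in\N^n$,
\[
\Big(\prod_{i\notin I}\{l_i\}_q!\Big)J_{L;\bs l}\ \in\ z_{l_j}\Big(\prod_{i\in I\setminus\{j\}}g_{l_i}\Big)\Z .
\]
\end{theorem}
Taking $|I|=n$, the divisibility for ribbon links holds for all links with vanishing $\bar\mu$-invariants, and in particular for slice links. Taking $|I|=n-1$, the divisibility for Brunnian links holds as soon as all proper sublinks have vanishing $\bar\mu$-invariants. The proof is in Section \ref{pjones}.

\section{Proofs}\label{s6}
In Sections \ref{pred}--\ref{peq} we fix $m\ge1$ and the diagram of Section \ref{beads}.

\subsection{Reduction at a root of unity}\label{pred}
Let $u=q^{1/4}$, and let $\kk\subset\mathbb Q((h))$ be the localization of $\mathbb Q[u]$ at $\Phi_{4m}(u)$. This is a discrete valuation ring with uniformizer
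\[
\varpi=q^m-1,
\]
and its valuation $\ord$ extends $\ord_m$. The residue field $\mathbb F$ has characteristic $0$, and $q$ is a primitive $m$th root of unity in it. Modulo $\varpi$, we have $\qb{rm}{sm}\equiv\binom rs$, and $\qb{rm}j\equiv0$ if $m\nmid j$.

Put $B=\bar U_q\otimes\kk$. Let $\m\subset B$ be the two-sided ideal generated by $\varpi$, $e^m$, $f^m$ and $K^{2m}-1$. Let $Z\subset B$ be the subalgebra generated by $\varpi B$, $e^m$, $f^m$ and $K^{\pm m}$.

\begin{lemma}\label{center}
For $j\ge0$ we have $[Z,\m^j]\subset\varpi\m^j$ and $\Delta(\m^j)\subset\sum_k\m^{j-k}\otimes\m^k$. In particular, $\bar Z=Z/\varpi B=\mathbb F[e^m,f^m,K^{\pm m}]$ is central in $B/\varpi B$.
\end{lemma}
\begin{proof}
By \eqref{comm}, $e^kf^l$ is the sum over $p$ of the terms
\[
\{p\}_q!\qb kp\qb lpf^{l-p}\{H-k-l+2p\}_{q,p}\,e^{k-p},
\]
each multiplied by a power of $q$, which is $q^{-kl}$ for $p=0$. Taking $(k,l)=(m,1)$ and $(1,m)$ gives $[Z,B]\subset\varpi B$.

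For $k=l=m$, the terms with $0<p<m$ are divisible by $\varpi^2$. The term with $p=m$ is a multiple of $\varpi\{H\}_{q,m}$, and $\{H\}_{q,m}\equiv\pm(K^{2m}-1)$ modulo $\varpi$. Hence $[e^m,f^m]\in\varpi\m$. The commutators of $e^m$ and $f^m$ with powers of $K^m$ clearly lie in $\varpi\m$. The Leibniz rule now gives the first inclusion.

Modulo $\varpi$ we have $\Delta(x^m)\equiv x^m\otimes1+K^m\otimes x^m$ for $x=e,f$. Thus $\Delta(\m)\subset\m\otimes B+B\otimes\m$, which gives the second inclusion.
\end{proof}

Let $V$ be the $\kk$-span of the basis $w_0,\dots,w_{2m}$ of $V_{2m+1}$, and let $\rho$ denote the action. Let $V'$ be the span of $\varpi V$ and the $w_j$ with $m\nmid j$. By \eqref{mod}, $V'$ is stable under $\uz$. The quotient $W=V/V'$ has the $\mathbb F$-basis $w_0,w_m,w_{2m}$, and \eqref{mod} gives the action on it:
\begin{itemize}
\item $K$ acts as $1$. The elements $e$ and $f$ act as $0$, as do $\tE j$ and $\tF j$ for $m\nmid j$.
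\item $\mathsf E=\tE m$, $\mathsf F=\tF m$ and $\mathsf H=\diag(2,0,-2)$ make $W$ the adjoint module of $\g=sl_2(\mathbb F)$. The elements $\tE{2m}$ and $\tF{2m}$ act as $\mathsf E^2/2$ and $\mathsf F^2/2$.
\end{itemize}
Let $P\subset\End(V)$ be the algebra of maps preserving $V'$. Let $P_0$ be its ideal of maps with image in $V'$, so that $P/P_0=\End(W)$. The algebra $P$ contains $\rho(\uz)$ and all diagonal matrices. By \eqref{div} and the above,
\begin{equation}\label{small}
(\rho-\varepsilon)(B)\subset P_0,\qquad(\rho-\varepsilon)(\m^k)\subset\varpi^kP .
\end{equation}

Let $\eta_1,\eta_2,\eta_3$ be the matrix entries on $\End(V)$ in positions $(m,0)$, $(0,m)$ and $(0,0)$. They send $P_0$ into $\varpi\kk$, so they descend to $\End(W)$. Their restrictions to $\g$ form a basis of $\g^*$. The functionals $\hat\eta=\eta\circ(\rho-\varepsilon)$ on $U_h$ are
\begin{equation}\label{etas}
\hat\eta_1=\chi_{m,2m,0},\qquad\hat\eta_2=\qb{2m}m\chi_{0,2m,m},\qquad\hat\eta_3=\chi_{0,2m,0}-\varepsilon,
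\end{equation}
and $\qb{2m}m$ is a unit of $\kk$. For $\eta\in\{\eta_1,\eta_2,\eta_3\}$, let $\partial_i^\eta$ apply $(\id\otimes\hat\eta)\Delta$ to the $i$th tensorand. A product of such operators has \emph{type} $\bs d$ if exactly $d_i$ of its factors have lower index $i$.

Put $\cB=B^{\otimes\mathcal E}$, and extend $J$ to a $\kk$-linear map $\cB\to U_h^{\hat\otimes n}[h^{-1}]$. For $\bs j\in\mathbb Z^n$, let $\cB_{\bs j}$ be the ideal spanned by the tensors with $\beta_\gamma\in\m^{j_\gamma}$, where $j_\gamma\ge0$ and $\sum_{\gamma\subset T_i}j_\gamma\ge j_i$ for all $i$. Put $\cN_{\bs j}=J(\cB_{\bs j})$, so that $J_T\in\cN_{\bs0}$.

On tensor powers of $V_2$, the elements $R^{\pm1}$ act by matrices over $\kk$, and $\m$ acts by matrices over $\varpi\kk$. By Section \ref{coef},
\begin{equation}\label{eval}
\chi_{\bs a,\bs\mu,\bs b}(\cN_{\bs j})\subset\varpi^{|\bs j_+|}\kk\qquad\text{for }\bs\mu\ge\bs a+\bs b .
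\end{equation}

Finally, put $\mathcal C=\bar Z^{\otimes\mathcal E}\subset\cB/\varpi\cB$, and let $\mathcal Z\subset\cB$ be its preimage. Lemma \ref{center} gives
\begin{equation}\label{reorder}
[\mathcal Z,\cB_{\bs j}]\subset\varpi\cB_{\bs j}.
\end{equation}
Let $\mathfrak a_i\subset\mathcal C$ be the ideal generated by $e^m$, $f^m$ and $K^{2m}-1$ on the edges of $T_i$. Put $\mathfrak a=\sum\mathfrak a_i$ and $\mathfrak a^{\bs s}=\prod\mathfrak a_i^{s_i}$. Every element of $\mathfrak a^{\bs s}$ lifts to $\mathcal Z\cap\cB_{\bs s}$.

\subsection{Holonomy of the longitudes}
Put $L^-=(\rho\otimes\id)(R)$ and $L^+=(\rho\otimes\id)(R_{21}^{-1})$. Since $(\rho\otimes\id)(D)=\diag(K^{m-j})_j$, formula \eqref{R} shows that $L^\pm$ and their inverses lie in $P\otimes B$. Their images in $\End(W)\otimes B/\varpi B$ are
\begin{equation}\label{Lbar}
\bar L^-=\kappa\exp\big((-1)^{m-1}e^m\mathsf F\big),\qquad\bar L^+=\kappa^{-1}\exp(-f^m\mathsf E),
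\end{equation}
where $\kappa=\diag(K^m,1,K^{-m})$. These matrices have entries in $\bar Z$. They belong to $G(\bar Z)$, where $G=\operatorname{Aut}(\g)$ acts on $W\cong\g$. A subscript $\gamma$ will indicate the copy on the edge $\gamma$.

The \emph{east} side of an edge is the side that is on the right of the page when the edge points downward. To a generic path in the exterior of $T$, assign an element $\hol\in G(\mathcal C)$ by multiplying the following factors from left to right. When the path passes over the edge $\gamma$ from east to west, take $\bar L^+_\gamma$. When it passes under, take $\bar L^-_\gamma$. In the opposite direction, take the inverse. This is the construction of \cite{KR}, applied to the adjoint module.

At a crossing, name the four adjacent edges by compass directions. Give the strand SE--NW a sign $s$ and the strand SW--NE a sign $t$, excluding only the case in which the overpass has sign $+$ and the underpass has sign $-$. Let $\mathfrak r\subset\mathcal C$ be the ideal generated by the entries of all the matrices
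\begin{equation}\label{rel}
\bar L^s_{SE}\bar L^t_{SW}-\bar L^t_{NE}\bar L^s_{NW}.
\end{equation}
In a generic homotopy, a path moves across a crossing above, between or below the two strands. These are the three allowed choices of signs. Hence $\hol$ is a homotopy invariant modulo $\mathfrak r$.

\begin{lemma}\label{rels}
If the class of $z\in\mathcal Z$ lies in $\mathfrak r$, then $J(z\cB_{\bs j})\subset\varpi\cN_{\bs j}$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ denote the tensor positions of the underpass and the overpass at a crossing, and let $0$ denote that of $V$. Then $L^-_x=R_{0x}$ and $L^+_x=R_{x0}^{-1}$. The Yang--Baxter equations for the ordered triples $(0,x,y)$, $(x,y,0)$ and $(x,0,y)$ give
\[
L_x^{s'}L_y^{t'}R_{xy}=R_{xy}L_y^{t'}L_x^{s'}\qquad\text{for }(s',t')=(-,-),\ (+,+),\ (+,-),
\]
respectively. Equivalently, $L_y^{t'}L_x^{s'}R_{xy}^{-1}=R_{xy}^{-1}L_x^{s'}L_y^{t'}$.

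The underpass is SE--NW at a positive crossing and SW--NE at a negative one. In $J(\beta)$, the beads on the two southern edges stand immediately to the left of the label of the crossing, and those on the northern edges immediately to its right. So, entry by entry,
\[
J\big(\beta\,L^s_{SE}L^t_{SW}\big)=J\big(L^t_{NE}L^s_{NW}\,\beta\big).
\]
The entries whose indices are multiples of $m$ lie in $\mathcal Z$ and lift the entries of the two products in \eqref{rel}. By \eqref{reorder}, the assertion holds for lifts of the generators of $\mathfrak r$. It follows in general because $\cB_{\bs j}$ is an ideal.
\end{proof}

Let $\ell_i$ be the parallel of $T_i$ on its east side, traversed against the orientation. Both of its ends lie between the two endpoints of $T_i$, so it closes up without meeting the diagram. The resulting loop is conjugate to $\lambda_i^{\pm1}$.

\begin{lemma}\label{key}
Let $z\in\mathcal Z$ have class $\eta(\hol(\ell_i)-1)$ modulo $\mathfrak r$. For $\beta\in\cB_{\bs j}$, we have
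\[
\partial_i^\eta J(\beta)\in J(z\beta)+\varpi\cN_{\bs j-\one_i}.
\]
\end{lemma}
\begin{proof}
Apply $(\id\otimes\rho)\Delta$ to every label on $T_i$. Then $\partial_i^\eta J(\beta)+\eta(1)J(\beta)$ is obtained by multiplying the resulting $\End(V)$-factors in their order along $T_i$ and applying $\eta$. We examine the labels.

By Lemma \ref{center} and \eqref{small}, a bead $\beta_\gamma\in\m^k$ becomes an element of
\[
\beta_\gamma\otimes1+\m^k\otimes P_0+\varpi\m^{k-1}\otimes P,
\]
where the last summand is absent if $k=0$.

At crossings we use $(\Delta\otimes\id)R=R_{13}R_{23}$ and $(\id\otimes\Delta)R=R_{13}R_{12}$. In the notation of the previous proof, the labels change as follows:
\[
\begin{array}{lll}
\text{underpass in }T_i:&R\mapsto R\,L_y^-,&R^{-1}\mapsto(L_y^-)^{-1}R^{-1},\\[2pt]
\text{overpass in }T_i:&R\mapsto(L_x^+)^{-1}R,&R^{-1}\mapsto R^{-1}L_x^+ .
\end{array}
\]
In the first row, the new factors lie on the edges NE and SE, respectively. In the second row they lie on SE and NE. In each case the factor is the one that $\ell_i$ picks up there in the definition of $\hol$. At a self-crossing of $T_i$ both factors appear, together with a factor $(\rho\otimes\rho)(R^{\pm1})$. By \eqref{R}, this lies in $1\otimes1+P_0\otimes P+P\otimes P_0$, because $e$ kills $W$ and $D$ acts trivially on $W\otimes W$. Finally, each $(L^\pm)^{\pm1}$ lies in $P\otimes Z+P_0\otimes B$.

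Expand the product. All $\End(V)$-factors lie in $P$. A term with a factor in the ideal $P_0$ contributes to $\varpi\cN_{\bs j}$, since $\eta(P_0)\subset\varpi\kk$. A term with a bead in $\varpi\m^{k-1}$ contributes to $\varpi\cN_{\bs j-\one_i}$.

In the remaining term the old beads are unchanged, and are multiplied on the left or right by elements of $Z$. By \eqref{reorder}, we can move these elements to the left, modulo $\varpi\cB_{\bs j}$. The result is $J(z'\beta)$, where $z'\in\mathcal Z$ has class $\eta(\hol(\ell_i))$. Lemma \ref{rels} lets us replace $z'-\eta(1)$ by $z$.
\end{proof}

\begin{lemma}\label{long}
For each $N$, modulo $\mathfrak r+\mathfrak a^N$ we have
\[
\hol(\ell_i)=\exp\Big(\pm\sum_{\bs s}\Lambda_{i,\bs s}(Y_1,\dots,Y_n)\Big).
\]
Here $Y_j\in\g\otimes\mathfrak a_j$ is a $G(\mathcal C)$-conjugate of $\pm\log\big((\bar L_\gamma^+)^{-1}\bar L^-_\gamma\big)$ for an edge $\gamma$ of $T_j$.
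\end{lemma}
\begin{proof}
Holonomy defines a homomorphism $\Gamma\to G(\mathcal C/(\mathfrak r+\mathfrak a^N))$. A small loop around an edge of $T_j$ has holonomy
\begin{equation}\label{mer}
(\bar L^+)^{-1}\bar L^-=\exp(f^m\mathsf E)\,\kappa^2\exp\big((-1)^{m-1}e^m\mathsf F\big),
\end{equation}
which is $1$ modulo $\mathfrak a_j$. Its logarithm is a derivation of $\g$ with coefficients in $\mathfrak a_j$, hence lies in $\g\otimes\mathfrak a_j$. The conjugates of these loops generate $\Gamma$. So the image of $\Gamma$ consists of matrices congruent to $1$ modulo $\mathfrak a$, and is nilpotent. The formula now follows from the definition of $\Lambda_{i,\bs s}$, after conjugating so that $\ell_i$ represents $\lambda_i^{\pm1}$.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{main}}
For $\bs d,\bs w,\bs w'\in\N^n$ we have
\begin{equation}\label{super}
|(\bs w+\bs w'-\bs d)_+|\ge|(\bs w-\bs d)_+|+|(\bs w'-\bs d)_+| .
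\end{equation}

\begin{proposition}\label{est}
Let $\partial$ have type $\bs d$, let $\bs j\in\N^n$, and let $\bs\mu\ge\bs a+\bs b$. For $y\in\cN_{\bs j}$, we have
\[
\ord\chi_{\bs a,\bs\mu,\bs b}(\partial y)\ge|\bs d|-\nu_T(\bs d)+|(\bs j-\bs d)_+| .
\]
\end{proposition}
\begin{proof}
Put $\Sigma'=\Sigma_T\cup\{\bs t\in\N^n\mid\bs t\not\le\bs d\}$. By Lemma \ref{long} with $N=|\bs d|+1$, the entries of $\hol(\ell_i)-1$ lie in $\mathfrak r+\sum_{\bs s+\one_i\in\Sigma'}\mathfrak a^{\bs s}$. So Lemma \ref{key} gives, for every $\bs k\in\mathbb Z^n$,
\[
\partial_i^\eta\cN_{\bs k}\subset\varpi\cN_{\bs k-\one_i}+\sum_{\bs t\in\Sigma'}\cN_{\bs k+\bs t-\one_i}.
\]
Iterating, we find that $\partial y$ lies in the sum of the modules
\[
\varpi^{|\bs d|-r}\cN_{\bs j+\bs t_1+\dots+\bs t_r-\bs d}\qquad(0\le r\le|\bs d|,\ \bs t_1,\dots,\bs t_r\in\Sigma').
\]
By \eqref{eval} and \eqref{super}, it suffices to show that the excess $|(\sum\bs t_k-\bs d)_+|$ is at least $r-\nu_T(\bs d)$. As long as the excess is positive, we can lower it by deleting a suitable $\bs t_k$. When it reaches $0$, the remaining vectors have sum $\le\bs d$. They therefore lie in $\Sigma_T$, and there are at most $\nu_T(\bs d)$ of them.
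\end{proof}

Let $\mathfrak n_i$ be the ideal $(\varpi,\tau_i^m-1)$ of $\kk[\tau_1,\dots,\tau_n]$, and put $\mathfrak n^{\bs P}=\prod\mathfrak n_i^{P_i}$. Since $N_{p+m}/N_p\equiv\tau^m-1$ modulo $\varpi$, we have $N_p(\tau_i)\in\mathfrak n_i^{\lfloor p/m\rfloor}$.

\begin{proof}[Proof of \eqref{ineq}]
Write $\bs a=m\bs A+\bs a'$ and $\bs b=m\bs B+\bs b'$ with $0\le a'_i,b'_i<m$. Put $P_i=\lfloor p_i/m\rfloor$, so that $\bs d=\bs A+\bs B+\bs P$. Abbreviate $\Theta(g)=\Theta_{\bs a,\bs b}(g;J_T)$. By \eqref{newton}, it suffices to prove that $\ord\Theta(g)\ge|\bs d|-\nu_T(\bs d)$ for all $g\in\mathfrak n^{\bs P}$.

First, for every $M$ we have
\begin{equation}\label{apriori}
\Theta(\mathfrak n_i^M)\subset\varpi^M\kk .
\end{equation}
Indeed, for a given $g$, Theorem \ref{old} (1) and Section \ref{coef} allow us to replace $J_T$ by an element of $(\muqe)^{\otimes n}$. On a basis element with Cartan part $\bigotimes K^{2k_i}$, the functional $\Theta_{\bs a,\bs b}(g;\cdot)$ takes a value in $g(q^{k_1},\dots,q^{k_n})\Z$. This lies in $\varpi^M\kk$ if $g\in\mathfrak n_i^M$.

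Next, for $\bs k,\bs l\in\N^n$, put
\[
g_{\bs k,\bs l}=\prod_i\tau_i^{l_i+m(A_i+B_i)}(\tau_i^{2m}-1)^{k_i}.
\]
By \eqref{conv} and \eqref{etas}, $\Theta(g_{\bs k,\bs l})$ is a unit times the value on $J_T$ of
\[
\bigotimes_i\ \chi_{a_i',\,a_i'+b_i'+l_i,\,b_i'}*\hat\eta_1^{*A_i}*\hat\eta_2^{*B_i}*\hat\eta_3^{*k_i}.
\]
This functional is $\chi_{\bs a',\bs a'+\bs b'+\bs l,\bs b'}\circ\partial$, where $\partial$ has type $\bs A+\bs B+\bs k$. Since $\nu_T$ is monotone, Proposition \ref{est} gives
\begin{equation}\label{gkl}
\ord\Theta\big(\varpi^{|\bs P-\bs k|}g_{\bs k,\bs l}\big)\ge|\bs d|-\nu_T(\bs d)\qquad\text{for }\bs k\le\bs P .
\end{equation}
Modulo $\sum_i\mathfrak n_i^M$, the elements $\tau_i$ and $\tau_i^m+1$ are invertible. So the polynomials in \eqref{gkl} span $\mathfrak n^{\bs P}$ modulo this ideal. Taking $M=|\bs d|$ and using \eqref{apriori} completes the proof.
\end{proof}

\subsection{Proof of the equality in Theorem \ref{main}}\label{peq}
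Let $\bs t=\bs s+\one_i$ be minimal in $\Sigma_T$, with $\Lambda_{i,\bs s}$ nonzero on $sl_2$. Then $\nu_T(\bs s)=0$ and $\nu_T(\bs t)=1$.

\smallskip\noindent\textbf{Step 1. The leading term of the longitude.}
By minimality and Lemma \ref{long},
\[
\hol(\ell_i)-1\equiv\pm\Lambda_{i,\bs s}(Y_1,\dots,Y_n)\quad\text{modulo }\mathfrak r+\textstyle\sum_j\mathfrak a_j^{s_j+1}.
\]
Define the \emph{symbol} of an element of $\mathfrak a^{\bs s}$ as follows. On every edge of $T_j$, substitute $e^m\mapsto\xi_j$, $f^m\mapsto\zeta_j$ and $K^m\mapsto\exp\theta_j$. Then take the part which has degree $s_j$ in $\xi_j,\zeta_j,\theta_j$ for each $j$.

Under this substitution, the conjugating matrices in Lemma \ref{long}, which are holonomies, have constant term $1$. By \eqref{mer}, the linear part of $Y_j$ is $\pm(\zeta_j\mathsf E+\theta_j\mathsf H\pm\xi_j\mathsf F)$, a generic element of $\g$. So we can choose $\eta$ such that $\pm\eta(\Lambda_{i,\bs s}(Y))$ has a nonzero symbol $\sigma$.

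Lift this entry to an element $z\in\mathcal Z$ which is a $\kk$-linear combination of products of the following form. For each $j$, take $s_j$ factors from among $e^m,f^m,K^{2m}-1$ on edges of $T_j$, and multiply by an arbitrary monomial in the copies of $e^m,f^m,K^{\pm m}$. By Lemma \ref{key},
\[
\partial_i^\eta J_T\in J(z\beta_0)+\varpi\cN_{\bs0}+\sum_j\cN_{(s_j+1)\one_j}.
\]
For $\partial$ of type $\bs s$, Proposition \ref{est} therefore gives
\begin{equation}\label{lead}
\varepsilon^{\otimes n}\partial\,\partial_i^\eta J_T\equiv\varepsilon^{\otimes n}\partial J(z\beta_0)\pmod{\varpi^{|\bs t|}}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Evaluation.}
The $j$th factor of $\varepsilon^{\otimes n}\partial$ is an arbitrary convolution product of $s_j$ of the $\hat\eta$'s. Modulo $\varpi$, it can be computed on tensor powers of $W$. On these, $R^{\pm1}$ and $K$ act as $1$, and $e,f$ act as $0$. By \eqref{div} and \eqref{cop}, the elements $\varpi^{-1}e^m$, $\varpi^{-1}f^m$ and $\varpi^{-1}(K^{2m}-1)$ act as nonzero multiples of $\mathsf E$, $\mathsf F$ and $\mathsf H$ in the tensor product representation of $\g$.

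Hence $\varpi^{-|\bs s|}J(z\beta_0)$ acts as an element of $U(\g)^{\otimes n}$ of degree at most $s_j$ in the $j$th factor. Its top component in $\bigotimes_jS^{s_j}\g$ is $\sigma$, up to rescaling the variables. The $\hat\eta$'s vanish at $1$ and restrict to a basis of $\g^*$. So their $s$-fold convolution products kill the elements of $U(\g)$ of degree $<s$, and separate the points of $S^s\g$. For some $\partial$, the right-hand side of \eqref{lead} thus has order exactly $|\bs s|$. We obtain an operator $\partial'$ of type $\bs t$ with
\begin{equation}\label{exact}
\ord\varepsilon^{\otimes n}\partial'J_T=|\bs t|-1 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Passing to coefficients.}
Let $A_j,B_j,P_j$ count the factors of $\partial'$ with lower index $j$ and upper index $\eta_1,\eta_2,\eta_3$, respectively. By \eqref{conv},
\[
\hat\eta_3*\chi_{a,\mu,b}=\chi_{a,\mu,b}*(q^{m(a+b)}\chi_{0,2m,0}-\varepsilon).
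\]
Moving the factors $\hat\eta_3$ to the right, we get $\varepsilon^{\otimes n}\partial'J_T=\Theta_{m\bs A,m\bs B}(g;J_T)$ for some $g\in\mathfrak n^{\bs P}$.

In one variable, the $\kk$-span of the polynomials $\varpi^{(P-\lfloor p/m\rfloor)_+}N_p$, $p\ge0$, is an ideal. It contains $(\varpi,\tau^m-1)^P$, by induction on $P$ and the relation $(\tau^m-1)N_p\in N_{p+m}+\varpi N_p\kk[\tau]$. Expand $g$ accordingly. By \eqref{newton} and \eqref{exact}, there is an $\alpha=(m\bs A,\bs p,m\bs B)$ such that $\bs d=\bs d_m(\alpha)$ satisfies
\[
|(\bs t-\bs d)_+|+\ord c_\alpha(J_T)\le|\bs t|-1 .
\]

It remains to show that $\bs d=\bs t$. Together with \eqref{ineq}, the last inequality gives $r:=\nu_T(\bs d)>|(\bs d-\bs t)_+|$. Choose $\bs t_1,\dots,\bs t_r\in\Sigma_T$ with sum $\le\bs d$. By \eqref{super}, some $\bs t_k$ is $\le\bs t$, and hence equals $\bs t$. Then $\bs d\ge\bs t$ and $3(r-1)\le|\bs d-\bs t|\le r-1$. Thus $\bs d=\bs t$, and Theorem \ref{main} is proved.\qed

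\subsection{Proof of Proposition \ref{comp}}\label{pcomp}
\begin{lemma}\label{cartan}
\begin{itemize}
\item[\rm(1)] The element $G_p=\prod_{b=0}^{p-1}\{H+2b\}_{q,p}$ lies in $A_p\cap\muqe e^p\muqe$. If $p$ is even, then $f^p\in A_p$.
\item[\rm(2)] Let $G'$ be a product of factors $\{H+j\}_q$, and let $g$ be a product of cyclotomic polynomials. For all large $N$ and all $s$, the element $\{H+s\}_{q,N}$ lies in the ideal $(G',g)$ of $\Z[K^{\pm2}]$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $A'$ be the intersection in the statement, which is an ideal of $\uqe$. Let $M_b$ be the span of the $f^kK^{2j}e^k$ with $k\ge b$. The element $\tF p\triangleright e^p$ lies in $A'$, since it is a combination of the $\tF{p-j}e^p\tF j$ with unit coefficients. By \eqref{comm}, it is a unit multiple of $\{H\}_{q,p}$ modulo $M_1$. Since $\{H+2b\}_{q,p}f^b=f^b\{H\}_{q,p}$, we get $\{H+2b\}_{q,p}M_b\subset A'+M_{b+1}$. As $1\in M_0$ and $M_p\subset A'$, we conclude that $G_p\in A'$.

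The ideal $A_p$ is stable under $\uz$, and contains $K^{-p}e^p$ if $p$ is even. By the formula for the adjoint action in the proof of \cite[Proposition 3.2]{S1}, $\tF{2p}\triangleright K^{-p}e^p$ is a unit multiple of $f^pK^{-p}$. So $f^p\in A_p$.

(2) Choose $M$ and $k$ such that $g$ divides $(q^M-1)^k$, and let $G'$ have $d$ factors. Modulo $q^M-1$, a product of $Md$ consecutive factors $\{H+j\}_q$ is divisible by $G'$. So any $N\ge kMd$ works.
\end{proof}

We use the following form of division with remainder. For given $\bs a,\bs b$ and $N$, each $\psi\in\Z[K_1^{\pm2},\dots,K_n^{\pm2}]$ can be written uniquely as
\begin{equation}\label{rem}
\psi=\sum_{p_1,\dots,p_n<N}\psi_{\bs p}\prod_i\{H_i-a_i-b_i\}_{q,p_i}+\psi',\qquad\psi_{\bs p}\in\Z,
\end{equation}
where $\psi'$ lies in the ideal generated by the $\{H_i-a_i-b_i\}_{q,N}$. The $\psi_{\bs p}$ are determined by the values of $\psi$ on the grid $a_i+b_i\le H_i<a_i+b_i+N$.

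\begin{proof}[Proof of Proposition \ref{comp} {\rm(1)}]
It suffices to find, for each even $p$, a $p'$ such that $\cF_{p'}\cap(\uqe)^{\otimes n}\subset\mathcal A_p$. By Lemma \ref{cartan} (1), $Q=(\uqe)^{\otimes n}/\mathcal A_p$ is a finitely generated $\Z$-module. Let $Q_0$ be the submodule of elements killed by some product of cyclotomic polynomials. Since $\Z$ is Noetherian, one such product $g$ kills $Q_0$. Choose $N$ for $(G_p,g)$ by Lemma \ref{cartan} (2), and put $p'=2p+N$.

Let $y=\sum f^{\bs a}\psi_{\bs a,\bs b}\,e^{\bs b}\in\cF_{p'}\cap(\uqe)^{\otimes n}$. Clearing the denominators of divided powers shows that $[y]\in Q_0$. The terms with some $a_i\ge p$ or $b_i\ge p$ lie in $\mathcal A_p$. For the other terms, $\psi_{\bs a,\bs b}$ vanishes on the grid, by Section \ref{coef}. So it equals its remainder $\psi'$ in \eqref{rem}, and lies in the ideal generated by $g$ and the copies of $G_p$. Therefore $[y]=gy'$ for some $y'\in Q$. Then $y'\in Q_0$, and so $[y]=0$.
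\end{proof}

\begin{proof}[Proof of Proposition \ref{comp} {\rm(2)}]
In one factor, $c_{(a,p,b)}$ maps $\uze$ into $\Z$. It maps $\uqe$ into $\{a\}_q!\{p\}_q!\{b\}_q!\,\Z$, because $N_p(q^j)=q^{p(p-1)/2}\{j\}_{q,p}$. With Section \ref{coef}, this proves necessity.

For sufficiency, put $Y=(Y_1\otimes\dots\otimes Y_n)\cap(\muqe)^{\otimes n}$. Write $x$ as the limit of elements $x^{(k)}\in(\muqe)^{\otimes n}$ of degree $0$ with $x^{(k+1)}-x^{(k)}\in\cF_k$. It is enough to show that, for each $p$, we have $x^{(k)}\in Y+\cF_p$ for large $k$. Indeed, the resulting elements of $Y$ then form a Cauchy sequence with limit $x$.

Let $\mathcal S$ be the finite set of pairs $(\bs a,\bs b)$ with $|\bs a|=|\bs b|$ and all $b_i<p$. Let $g$ be the product of all the $\{a_i\}_q!$ that occur in $\mathcal S$, and choose $N$ for $(G_p,g)$. Take $k$ so large that $c_\alpha(x^{(k)})=c_\alpha(x)$ whenever $(\bs a,\bs b)\in\mathcal S$ and all $p_i<N$. Write $x^{(k)}=\sum\tF{\bs a}\psi_{\bs a,\bs b}\,e^{\bs b}$. The terms outside $\mathcal S$ lie in $\cF_p$. To the others, apply \eqref{rem}.

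The remainder $\psi'$ contributes to $(\uqe)^{\otimes n}+\cF_p$, by Lemma \ref{cartan} and \eqref{div}. The term with coefficient $\psi_{\bs p}$ contributes exactly $c_\alpha(x)X_\alpha$, which therefore lies in $(\muqe)^{\otimes n}$. By the divisibility hypothesis, it also lies in $Y_1\otimes\dots\otimes Y_n$. Hence $x^{(k)}\in Y+\cF_p$.
\end{proof}

\subsection{Proof of Theorem \ref{jones}}\label{pjones}
We follow the method of \cite{H2,S3}. Let $T$ be a bottom tangle with closure $L$. The first nonvanishing Milnor invariants of a string link agree with those of its closure. So those of $T_I$ all vanish, and $J_T\in U_I$ by Theorem \ref{iff}. Assume $j=1$, and put
\[
l=l_1,\qquad g=\prod_{i\in I\setminus\{1\}}g_{l_i},\qquad
x=\Big(\prod_{i\notin I}\{l_i\}_q!\Big)\Big(\id\otimes\bigotimes_{i\ge2}\tr_q^{\tilde P'_{l_i}}\Big)(J_T).
\]
We use the following known facts.
\begin{itemize}
\item The element $x$ is central, and $x=\sum_pa_p\sigma_p$ with $a_p\in\Z$. Here $\sigma_p$ is the central element whose eigenvalue on $V_{\mu+1}$ is the value at $H=\mu$ of $s_p=\prod_{i=1}^pq^{-1}K^{-2}\{H+1-i\}_q\{H+1+i\}_q$. Moreover, $\tr_q^{\tilde P'_l}(\sigma_p)=\delta_{lp}\,q^{-l(l+1)}z_l$ \cite[Section 4, Propositions 6.3 and 8.6]{H2}.
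\item For every $k$, we have $\tr_q^{\tilde P'_k}(\uqe)\subset g_k\Z$ and $\{k\}_q!\tr_q^{\tilde P'_k}(\uze)\subset\Z$ \cite[Proposition 5.3, Corollary 6.6, Proposition 6.7]{S3}.
\end{itemize}
By the first fact, it suffices to show that $g$ divides $a_l$.

Let $N$ be large. On tensor products of modules of dimension at most $N$, the element $J_T$ acts as some element of $Y_1\otimes\dots\otimes Y_n$. By the second fact, $x$ acts on $V_1,\dots,V_N$ as an element of $g\uqe$. Evaluating on highest weight vectors, we find $\psi\in\Z[K^{\pm2}]$ such that $\sum_{p<N}a_ps_p-g\psi$ vanishes at $H=0,\dots,N-1$. This difference is then divisible by $\{H\}_{q,N}$, and Lemma \ref{cartan} (2) gives
\[
\sum_{p\le l}a_ps_p\in(s_{l+1},g).
\]
The Laurent polynomial $s_p$ involves the powers of $K^2$ from $-p$ to $p$, and its extreme coefficients are units. So $s_0,\dots,s_l$ are linearly independent over $\Z/(g)$ modulo $s_{l+1}$. Hence $g$ divides $a_l$.\qed

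\end{document}
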